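\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\calc}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Boundary Regularity, Reflection and Compactness for $J$-Complex Curves Attached to Singular Lagrangian Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove boundary continuity and Gromov compactness for $J$-complex curves of finite area with boundary on a subanalytic Lagrangian set. The singularities of the set are arbitrary, no bound on the number of corners is assumed, and $J$ need only be continuous. For real analytic $J$ we derive a reflection principle. We also answer a question of Sikorav on everywhere differentiable solutions of the Cauchy-Riemann equation.\footnote{Key-words: almost complex structure, singular Lagrangian, subanalytic set, reflection principle, Gromov compactness.}
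\end{abstract}

\section{Introduction}

\subsection{Boundary Regularity}

Throughout, $(X,J)$ is an almost complex manifold with continuous $J$, $\Delta\subset\cc$ is the unit disc, and $\beta\subset\partial\Delta$ is an open arc. We consider the following boundary conditions.

\begin{defi}
A compact set $W\subset X$ is called {\sl $J$-isotropic} if each of its points lies in a $\calc^1$ coordinate chart $V$ with two properties. The set $W\cap V$ is subanalytic in $V$, and $V$ carries a closed real analytic $2$-form which tames $J$ and vanishes on every $\calc^1$ submanifold contained in $W$.
\end{defi}

Compact totally real submanifolds of class $\calc^1$ are $J$-isotropic. The main example is a compact subanalytic subset of a real analytic symplectic manifold $(X,\omega)$ such that $\omega$ vanishes on its smooth part, with any tamed $J$. (Whitney's condition (a) carries the vanishing over to the lower strata.) This covers real analytic Lagrangian immersions with arbitrary self-intersections, polyhedral Lagrangians, Lagrangian varieties with cusps or cones, and isotropic singular fibres of real analytic integrable systems.

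\begin{thm}[Boundary Regularity]\label{T1}
For every $J$-isotropic set $W$ there is $\gamma>0$ with the following property. Let $u:\Delta\to X$ be a $J$-holomorphic map with relatively compact image.
\begin{itemize}
\item[(i)] Suppose that $u$ has finite area and that its radial limits lie in $W$ almost everywhere on $\beta$. Then $u$ extends continuously to $\Delta\cup\beta$ and $u(\beta)\subset W$. Locally on $\Delta\cup\beta$,
\[
|u(\zeta)-u(\zeta')|\le C\,\big|\log|\zeta-\zeta'|\big|^{-\gamma}.
\]
\item[(ii)] Suppose that the cluster set of $u$ on $\beta$ lies in $W$. Then the same conclusion holds if the area is only known to be finite near each point of $\beta$ outside a countable set.
\end{itemize}
\end{thm}

\begin{rema}
The logarithmic modulus cannot be improved to a H\"older one, and $\gamma$ may be arbitrarily small. Indeed, $(-\log\zeta)^{-1/m}$ maps a small upper half-disc conformally onto a semialgebraic cusp. Subanalyticity cannot be omitted, as is shown by the Riemann map of a bounded domain whose boundary is not locally connected. Isotropy cannot be omitted either. A small piece of a surface in $W$ on which $\omega\ne0$ is complex for some tamed $J$, and it contains discontinuous discs of finite area. So a compact subanalytic set satisfies Theorem \ref{T1} for all tamed $J$ if and only if it is isotropic.
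\end{rema}

For smooth $W$ the optimal regularity was found by Ivashkovich and Sukhov \cite{ISu}. Corners between weakly transverse totally real submanifolds were treated by Ivashkovich and Shevchishin \cite{IS2}. The closest result for degenerate boundary conditions is due to Solomon and Verbitsky \cite{SV}. They used the {\L}ojasiewicz inequality to control the punctures of polygons whose sides lie on real analytic Lagrangian submanifolds with arbitrary intersections. In \cite{IS2,SV} the boundary is divided in advance into finitely many arcs, each lying on a smooth manifold. In Theorem \ref{T1} there is no such division, and the boundary may meet the singular locus along an arbitrary set.

\subsection{Reflection Principle}

\begin{thm}[Reflection Principle]\label{T2}
In the situation of Theorem \ref{T1}, let $X$ and $J$ be real analytic and let $W$ be subanalytic in $X$. Then $u$ continues $J$-holomorphically across $\beta\setminus Z$, where $Z$ is closed and nowhere dense in $\beta$. If $J$ is integrable, then $Z$ has measure zero.
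\end{thm}

When $W$ is a real analytic submanifold one has $Z=\varnothing$. This is the reflection principle of \cite{ISu}, which we use in the proof. Theorem \ref{T1} requires boundary values only almost everywhere, so it applies to weak limits. This gives a singular version of Gromov's existence theorem \cite{G}.

\begin{corol}\label{C1}
Let $W\subset\cc^n$ be a compact subanalytic set, isotropic for the standard symplectic form. Let $L_k$ be closed embedded Lagrangian submanifolds with $\sup_{L_k}\dist(\cdot,W)\to0$. Suppose that $W$ has a neighborhood $V$ for which all the maps $H_1(L_k,\rr)\to H_1(V,\rr)$ are injective. Then there is a non-constant holomorphic disc, continuous on $\overline\Delta$, with boundary in $W$. It continues holomorphically across almost every point of $\partial\Delta$.
\end{corol}

Some smoothability hypothesis is to be expected, since Eliashberg and Murphy \cite{EM} constructed closed exact Lagrangians with a conical point in $\cc^n$, $n\ge3$.

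\subsection{Compactness Theorem}

The notion of convergence used in part (i) below is recalled in Subsection 6.1.

\begin{thm}[Compactness Theorem]\label{T3}
Let $W$ be $J$-isotropic, let $K\subset X$ be compact, and let continuous structures $J_k$ converge locally uniformly to $J$. Let $\Sigma_k$ be compact Riemann surfaces with boundary. Let $u_k:(\Sigma_k,\partial\Sigma_k)\to(K,W)$ be continuous $J_k$-holomorphic maps of uniformly bounded area.
\begin{itemize}
\item[(i)] If the $\Sigma_k$ have a fixed topological type, then a subsequence converges to a nodal $J$-complex curve with boundary in $W$. The convergence is uniform up to the boundary, and no area is lost.
\item[(ii)] If the topology of $\Sigma_k$ is arbitrary, then a subsequence of the currents $(u_k)_*[\Sigma_k]$ converges to a current $T$ which has no mass on $W$. In $X\setminus W$ it is an integral cycle with $J$-complex tangent planes, and its area is the limit of the areas of the $u_k$.
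\end{itemize}
\end{thm}

For smooth $W$, part (i) is Gromov's theorem \cite{G,Y,F,IS1}. For immersed $W$ it was proved in \cite{IS2,ISu} under the assumptions that the self-intersections are weakly transverse and that the number of corners is fixed. Those papers also allow sheets which are not isotropic for a common form, a case not covered here. Cieliebak, Ekholm and Latschev \cite{CEL} bounded the number of corners for clean self-intersections and for structures which are integrable near them. Theorem \ref{T3} needs none of these assumptions. Compactness is a prerequisite for a Floer theory of singular Lagrangians, such as the one called for in Joyce's programme \cite{J}.

\subsection{Differentiable Maps}

The third of the open questions in \cite{ISu} is due to Sikorav. It asks whether Goursat's theorem holds in almost complex manifolds. It does.

\begin{thm}\label{T4}
Let $J$ be continuous. Suppose that $u:\Delta\to X$ is differentiable at every point and that $du\circ J_{st}=J(u)\circ du$ everywhere. Then $u\in L^{1,2}_{loc}$, so $u$ is $J$-holomorphic in the usual sense.
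\end{thm}

\subsection{Proofs}

Near a singular point there is no chart in which a curve could be reflected. Moreover, $W$ is in general not a Lipschitz neighborhood retract, and the boundary of the curve is not known to be rectifiable or even continuous. So it is not clear a priori that the Stokes formula holds. Proving it is the main step.

\smallskip\noindent 1. In \S3 we construct a continuous $1$-form $\lambda$ near $W$ whose differential tames $J$. It vanishes on $W$ in two senses: uniformly at a H\"older rate, and at each single point at a Lipschitz rate. The use of the {\L}ojasiewicz inequality for the action follows \cite{SV}.

\smallskip\noindent 2. In \S4 we prove the Stokes formula for $\lambda$. Neither rate suffices alone, but at every boundary point of the disc one of them applies. Theorem \ref{T1} then follows by the length-area method.

\smallskip\noindent 3. Theorem \ref{T2} and Corollary \ref{C1} are proved in \S5, Theorem \ref{T3} in \S6, and Theorem \ref{T4} in \S7.

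\smallskip\noindent 4. The assumption on the area in Theorem \ref{T1} is not removed in this paper, and the size of $Z$ is not determined. These problems are stated in \S8.

\section{Preliminaries}

We embed $X$ in some $\rr^N$, in which distances and mean values are taken. The Sobolev spaces are denoted by $L^{1,p}$. A {\sl $J$-holomorphic map} is a map of class $\calc^0\cap L^{1,2}_{loc}$ in the interior of a Riemann surface which satisfies $du\circ J_{st}=J(u)\circ du$ almost everywhere. Its energy on a set $B$ is $E(u,B)=\int_B|du|^2$. The energy is conformally invariant. It is comparable to the area, which we measure in the $J$-invariant part of the induced metric.

Fix a compact set $K\supset W$ and a sequence $J_k\to J$. A structure is {\sl admissible} if it is $J$, or $J_k$ with $k$ large. The constants $c,C$ do not depend on the admissible structure or on the map. We write $\Delta(\xi,r)$ for a disc. For $\xi\in\rr$ we write $\Delta^+(\xi,r)$ for its upper half. We abbreviate $\Delta_r=\Delta(0,r)$, $\Delta^+_r=\Delta^+(0,r)$, $\Delta^+=\Delta^+_1$ and $I=(-1,1)$.

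We use the following interior results from \cite{IS1}.

\begin{prop}\label{int}
There is $\eps_1>0$ such that the following holds for maps into $K$ which are holomorphic for an admissible structure.
\begin{itemize}
\item[(i)] Such maps are in $L^{1,p}_{loc}$ for all $p<\infty$. If $E(u,\Delta)\le\eps_1$, then on $\Delta_{1/2}$
\[
|u(\zeta)-u(\zeta')|\le C\,E(u,\Delta)^{1/2}|\zeta-\zeta'|^{1/2}.
\]
\item[(ii)] A sequence of $J_k$-holomorphic discs of energy at most $\eps_1$ has a subsequence converging in $L^{1,p}_{loc}$, for all $p<\infty$, to a $J$-holomorphic disc.
\item[(iii)] Interior punctures of maps of finite energy are removable. A non-constant sphere has energy greater than $\eps_1$.
\end{itemize}
\end{prop}

A map $u\in L^{1,2}(\Delta^+)$ is said to be {\sl attached to $W$} if its trace on $I$ lies in $W$ almost everywhere. The same term is used on other bordered surfaces.

Let $u$ be holomorphic and attached to $W$, and let $B=\Delta^+(\xi,r)\subset\Delta^+$ satisfy $E(u,B)\le\eps_1$. Denote by $u_B$ the mean of $u$ over $B$, and by $\bar u(\xi,r)$ its mean over the semicircle bounding $B$. The Poincar\'e and trace inequalities, together with Proposition \ref{int}(i) on $\Delta(\xi+ir/2,r/2)$, give
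\begin{equation}\label{means}
|u(\xi+ir/2)-u_B|+|\bar u(\xi,r)-u_B|+\dist(u_B,W)\le C\,E(u,B)^{1/2}.
\end{equation}

From subanalytic geometry we need four facts, see \cite{BM,L}.
\begin{itemize}
\item A closed subanalytic set is the image of a real analytic manifold under a proper real analytic map.
\item If $a$ is real analytic and $a(p)=0$, then $|a|\le C|da|^{1+\eps}$ near $p$ for some $0<\eps<1$. This is the {\L}ojasiewicz inequality.
\item If $p$ lies in the closure of a subanalytic set $A$, there is a real analytic arc $p(t)$ with $p(0)=p$ and $p(t)\in A$ for small $t>0$. This is the curve selection lemma.
\item A closed subanalytic set has a locally finite stratification by real analytic submanifolds, in which the frontier of each stratum is a union of strata of smaller dimension.
\end{itemize}

\section{A Primitive Vanishing on $W$}

\subsection{The action of a chord}

We work in a chart $V\subset\rr^{2n}$ as in Definition 1, centered at a point of $W$, with its form $\omega$. Let $\lambda_0$ be a real analytic primitive of $\omega$ near $0$ such that $\lambda_0(0)=0$.

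\begin{lem}\label{chord}
There are a closed ball $B$ centered at $0$, a function $g_0$ on $W\cap B$, and constants $0<\eps<1$ and $C$, such that
\[
a(x,y):=g_0(x)-g_0(y)-\int_{[y,x]}\lambda_0
\]
has the following properties.
\begin{itemize}
\item[(a)] $|a(x,y)|\le C|x-y|^{1+\eps}$ for all $x,y\in W\cap B$.
\item[(b)] Every $x_1\in W$ in the interior of $B$ has a neighborhood in $W$ on which
\[
|a(x,y)|\le C|x-y|\,\big(|x-x_1|+|y-x_1|\big).
\]
\end{itemize}
The neighborhood in (b) depends on $x_1$, but $C$ does not.
\end{lem}

\begin{proof}
Let $\pi:M\to V$ be a proper real analytic map with image $W\cap V$, and put $F=\pi^{-1}(0)$. Near a point where the rank of $\pi$ is locally constant, $\pi$ maps into a submanifold contained in $W$. Such points are dense, so $\pi^*\omega=0$.

Hence $\pi^*\lambda_0$ is closed near $F$, and it vanishes at every point of $F$. By the {\L}ojasiewicz inequality, its local primitives are locally constant on $F$. We can therefore choose finitely many compact sets $M_j$ whose interiors cover $F$, and primitives $G_j$ defined near $M_j$ and vanishing on $F\cap M_j$. Consider the real analytic functions
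\[
a_{jl}(p,p')=G_j(p)-G_l(p')-\int_{[\pi(p'),\pi(p)]}\lambda_0 .
\]
Along a path $(p(t),p'(t))$, put $x=\pi(p)$ and $y=\pi(p')$. When we differentiate the integral, the endpoint terms cancel the derivatives of $G_j$ and $G_l$. What remains is an integral of $\omega$ along the chord. Thus
\begin{equation}\label{da}
\Big|\frac{d}{dt}a_{jl}\Big|\le C_1|x-y|\,\big(|\dot x|+|\dot y|\big),
\end{equation}
where $C_1$ is a positive bound for $|\omega|$ near $0$. In particular $|da_{jl}|\le C|\pi(p)-\pi(p')|$.

The function $a_{jl}$ vanishes on the compact set $(F\cap M_j)\times(F\cap M_l)$. So the {\L}ojasiewicz inequality gives
\[
|a_{jl}(p,p')|\le C|\pi(p)-\pi(p')|^{1+\eps}
\]
whenever $p\in M_j$, $p'\in M_l$ and $\pi(p),\pi(p')$ lie in a small ball $B$. Shrink $B$ so that the interiors of the $M_j$ cover $\pi^{-1}(B)$. The last inequality shows that $G_j(p)$ depends only on $\pi(p)$. This defines $g_0$ and proves (a).

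Suppose that (b) fails at $x_1$ for the constant $2C_1$. By properness, for some $j,l$ the subanalytic set
\[
\big\{|a_{jl}|>2C_1|x-y|(|x-x_1|+|y-x_1|)\big\}
\]
accumulates at a point of $\pi^{-1}(x_1)\times\pi^{-1}(x_1)$ interior to $M_j\times M_l$. Select an analytic arc in this set issuing from that point. By (a), $a_{jl}=0$ at $t=0$. The arcs $x(t)$ and $y(t)$ are analytic. So for small $t$ the function $|x-y|$ is non-decreasing, and
\[
\int_0^t|\dot x|\le2|x(t)-x_1|,\qquad \int_0^t|\dot y|\le2|y(t)-x_1| .
\]
Integrating \eqref{da} now gives a contradiction.
\end{proof}

\subsection{The form $\lambda$}

\begin{prop}\label{prim}
Let $W$ be $J$-isotropic. There are a relatively compact neighborhood $U$ of $W$, a continuous $1$-form $\lambda$ and a continuous $2$-form $\Omega$ on $\overline U$, and constants $0<\eps<1$, $c>0$, $C$, such that:
\begin{itemize}
\item[(i)] $\Omega(v,J'v)\ge c|v|^2$ for every admissible $J'$;
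\item[(ii)] $d(u^*\lambda)=u^*\Omega$ in the sense of distributions, for every map $u$ of class $\calc^0\cap L^{1,2}_{loc}$ from an open surface to $U$;
\item[(iii)] $|\lambda(x)|\le C\dist(x,W)^{\eps}$;
\item[(iv)] every $x_1\in W$ has a neighborhood in which $|\lambda(x)|\le C|x-x_1|$.
\end{itemize}
\end{prop}

\begin{proof}
We first work in the setting of Lemma \ref{chord}. For $y\in W\cap B$ put $P_y(x)=g_0(y)+\lambda_0(y)(x-y)$. Then
\[
P_{y'}(x)-P_y(x)=a(y',y)+O\big(|y-y'|^2+|y-y'|\,|x-y'|\big).
\]
By (a), Whitney's extension theorem \cite[Ch.~VI]{St} applies. It gives a $\calc^1$ function $g$ with $dg=\lambda_0$ at all points of $W\cap B$. Near this set and outside it,
\[
g=\sum_Q\phi_QP_{y_Q}.
\]
Here $\{\phi_Q\}$ is a Whitney partition of unity and $y_Q$ is a point of $W\cap B$ nearest to the cube $Q$.

Let $\delta=\dist(x,W\cap B)>0$ be attained at $y$. Boundedly many of the sets $\supp\phi_Q$ contain $x$. For these, $|y_Q-x|\le C\delta$ and $|d\phi_Q|\le C/\delta$. Differentiating $g-P_y=\sum\phi_Q(P_{y_Q}-P_y)$ we obtain
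\[
|dg(x)-\lambda_0(x)|\le C\delta+\frac C\delta\max_Q|a(y_Q,y)| .
\]
By (a), the right hand side is at most $C\delta^\eps$. By (b), it is at most $C|x-x_1|$ when $x$ is close to $x_1$. So $\lambda_0-dg$ satisfies (iii) and (iv) near the origin.

Now cover $W$ by finitely many such neighborhoods. Denote the corresponding forms by $\omega_i$ and $\lambda_i=\lambda_{0,i}-dg_i$. Choose $\calc^1$ functions $\chi_i\ge0$, compactly supported in these neighborhoods, whose sum is $1$ near $W$. Put
\[
\lambda=\sum\chi_i\lambda_i,\qquad \Omega=\sum\chi_i\omega_i+\sum d\chi_i\wedge\lambda_i .
\]
Properties (iii) and (iv) are inherited from the $\lambda_i$. On $W$ we have $\Omega=\sum\chi_i\omega_i$, which tames $J$. This gives (i) for small $U$.

It is enough to check (ii) for each summand, in its own chart. For smooth forms the identity follows by mollifying $u$. The general case follows by approximating $g_i$ and $\chi_i$ in $\calc^1$ by smooth functions.
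\end{proof}

We fix $U$, $\lambda$, $\Omega$ and put
\[
q=\frac{1+\eps}2\in\Big(\frac12,1\Big),\qquad \kappa=1-\frac1{2q}\in\Big(0,\frac12\Big).
\]

\section{The Stokes Formula and Boundary Regularity}

\subsection{The Stokes formula}

In the next statement $u$ is not assumed to be holomorphic, or continuous at the boundary.

\begin{prop}\label{stokes}
Let $u:\Delta^+\to U$ be a continuous map of class $L^{1,2}(\Delta^+)$ attached to $W$. Then for every Lipschitz function $\varphi$ with compact support in $\Delta^+\cup I$,
\begin{equation}\label{st}
\int\varphi\,u^*\Omega=-\int d\varphi\wedge u^*\lambda .
\end{equation}
\end{prop}

\begin{proof}
Fix $\xi\in I$ and use the coordinates $\zeta=\xi+e^{-s+i\theta}$, $0<\theta<\pi$. Measure $|du|$ in the flat metric of these coordinates. Put
\[
w(s)=\int_0^\pi|du|^2d\theta+2e^{-2s},\qquad H(s)=\int_s^\infty w,\qquad b(s)=\int_0^\pi|\lambda(u)|\,|du|\,d\theta .
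\]
Thus $H(s)=E(u,\Delta^+(\xi,r))+r^2$, where $r=e^{-s}$.

\smallskip\noindent{\sl Step 1. There is a constant $C_0$, independent of $\xi$, such that the set $\{b\le C_0H\}$ has positive measure in every ray $(s_0,\infty)$.}

For almost every $s$, the map $u$ is absolutely continuous on the corresponding semicircle, and its endpoints lie in $W$. Its oscillation there is at most $\sqrt{\pi w}$. So Proposition \ref{prim}(iii) gives $b\le Cw^q$. If $\{w^q\le H\}$ has positive measure in every ray, we are done.

Assume therefore that $w^q>H$ for almost all large $s$. Then $\sqrt w=w/\sqrt w\le -H'H^{-1/2q}$, and hence
\begin{equation}\label{ell}
\ell(s):=\int_s^\infty\sqrt w\le \kappa^{-1}H(s)^\kappa .
\end{equation}
The mean of $u$ over the semicircle has derivative at most $\sqrt w$ in $s$. So it converges to a point $x_1$. This point lies in $W$, because the mean is within $\sqrt{\pi w}$ of $W$ and $w$ is integrable. On almost every semicircle we now have $|u-x_1|\le\sqrt{\pi w}+\ell$.

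Put $A=(1+2/\kappa)^2$. We claim that the set where
\begin{equation}\label{good}
w+\ell\sqrt w\le AH
\end{equation}
has positive measure in every ray. This will finish Step 1. Indeed, for large $s$ satisfying \eqref{good}, both $w$ and $\ell$ are small. So Proposition \ref{prim}(iv) applies and gives $b\le C(w+\ell\sqrt w)\le CAH$.

Suppose that \eqref{good} fails almost everywhere on a ray, which we may take so far out that \eqref{ell} holds on it. Put $h=w/H=-(\log H)'$ and $y=\ell/\sqrt H$. Then almost everywhere on the ray
\[
h+y\sqrt h>A,\qquad y'=\tfrac12hy-\sqrt h .
\]
Where $y\ge1$, the number $t=y\sqrt h$ satisfies $t^2+t>A$, so $t>2/\kappa$. At such points
\[
\sqrt h=\frac{hy}{t}\le\frac\kappa2\,hy,\qquad\text{hence}\qquad y'\ge\frac{1-\kappa}2\,hy>0 .
\]
So if $y>1$ at one point of the ray, then $y>1$ from that point on. Integrating, we get $y\ge cH^{-(1-\kappa)/2}$, that is, $\ell\ge cH^{\kappa/2}$. This contradicts \eqref{ell}, since $H\to0$.

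Therefore $y\le1$ on the whole ray. Then $h+\sqrt h>A$, so $h>(2/\kappa)^2>16$ and $H\le Ce^{-16s}$. This contradicts $H\ge e^{-2s}$. The claim is proved.

\smallskip\noindent{\sl Step 2. Covering the boundary.} Fix a small $\eta>0$. For each $\xi\in I\cap\supp\varphi$ choose $r=e^{-s}<\eta$ such that $s$ is a Lebesgue point of $b$ and $b(s)\le C_0H(s)$. Extract a finite cover of $I\cap\supp\varphi$ by intervals $(\xi_j-r_j,\xi_j+r_j)$, with no point lying in more than two of them. Then no point lies in more than two of the half-discs $\Delta^+(\xi_j,r_j)$.

Let $s_j$, $b_j$, $H_j$ be the data belonging to $\xi_j$. Let $\psi_j$ be the function of the coordinate $s$ at $\xi_j$ which equals $1$ for $s\le s_j$, equals $0$ for $s\ge s_j+\tau$, and is affine in between. Put $\psi=\prod\psi_j$. For small $\tau$ the function $\varphi\psi$ has compact support in the open half-disc. So Proposition \ref{prim}(ii) gives
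\[
\Big|\int\psi\,\big(\varphi\,u^*\Omega+d\varphi\wedge u^*\lambda\big)\Big|
=\Big|\int\varphi\,d\psi\wedge u^*\lambda\Big|
\le\sup|\varphi|\sum_j\frac1\tau\int_{s_j}^{s_j+\tau}b_j .
\]
As $\tau\to0$, the last sum tends to
\[
\sum_jb_j(s_j)\le C_0\sum_jH_j(s_j)\le 2C_0\,E\big(u,\{\im\zeta<\eta\}\big)+C\eta .
\]
This tends to zero with $\eta$. Since $0\le\psi\le1$, and $\psi=1$ on $\{\im\zeta\ge\eta\}$, formula \eqref{st} follows.
\end{proof}

By a partition of unity, \eqref{st} holds on any bordered surface. By approximation, it also holds for compactly supported $\varphi$ which are continuous up to the boundary and of class $L^{1,2}$.

\subsection{The action along a strip}

Let $u:(s_1,s_2)\times(0,\pi)\to U$ be holomorphic for an admissible structure, in the coordinate $s+i\theta$. Suppose that it has finite energy on compact sub-strips and is attached to $W$ along both sides. Put
\[
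w(s)=\int_0^\pi|du|^2d\theta,\qquad \A(s)=\int_{\{s\}\times(0,\pi)}u^*\lambda .
\]
Apply \eqref{st} to functions $\varphi(s)$. We find that, after a correction on a null set, $\A$ is locally absolutely continuous and $\A'=\int_0^\pi u^*\Omega(\partial_s,\partial_\theta)\,d\theta$. By Proposition \ref{prim}(i) and (iii), almost everywhere
\begin{equation}\label{ode}
cw\le\A'\le Cw,\qquad |\A|\le Cw^q .
\end{equation}
Almost everywhere on $\{\A=0\}$ we have $\A'=0$, hence $w=0$. Elsewhere \eqref{ode} gives $\sqrt w\le C\A'/\sqrt w\le C\A'|\A|^{\kappa-1}$. Since $\A$ is non-decreasing,
\begin{equation}\label{length}
\int_{s_1}^{s_2}\sqrt w\,ds\le C\sup_{(s_1,s_2)}|\A|^\kappa .
\end{equation}
The left hand side bounds the length of the curve traced by the mean of $u$ over $\{s\}\times(0,\pi)$.

\subsection{The a priori estimate}

\begin{prop}\label{apriori}
There is $0<\eps_2\le\min(\eps_1,1)$ with the following property. Let $u:\Delta^+\to K$ be holomorphic for an admissible structure and attached to $W$, with $E:=E(u,\Delta^+)\le\eps_2$. Then $u(\Delta^+_{1/3})\subset U$, and
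\begin{align}
\diam u(\Delta^+_{1/10})&\le CE^\kappa,\label{diam}\\
E(u,\Delta_r^+)&\le C|\log r|^{-q/(1-q)}\qquad(r\le1/10).\label{decay}
\end{align}
On $\Delta^+_{1/2}$ the map $u$ has the modulus of continuity $C|\log\delta|^{-\gamma}$ for small $\delta$, where $\gamma=\kappa q/(1-q)$.
\end{prop}

\begin{proof}
Apply \eqref{means} to $\Delta^+(\re\zeta,2\im\zeta)$. It gives $\dist(u(\zeta),W)\le C\sqrt E$ for $\zeta\in\Delta^+_{1/3}$. So $u(\Delta^+_{1/3})\subset U$ if $\eps_2$ is small.

Fix $|\xi|<1/10$ and view $\Delta^+(\xi,1/5)$ as a strip, by means of $\zeta=\xi+e^{s+i\theta}$. The function $w$ is integrable and $\A$ is monotone. So \eqref{ode} forces $\A(-\infty)=0$, and $\A(s)$ is comparable to $E(u,\Delta^+(\xi,e^s))$.

Where $\A>0$, \eqref{ode} gives $(\A^{1-1/q})'\le-c$. Hence $\A(s)^{1-1/q}\ge c(\log\frac15-s)$ at such points, which proves \eqref{decay}.

By \eqref{length}, $|\bar u(\xi,r)-\bar u(\xi,1/5)|\le CE^\kappa$ for $r\le1/5$. By the trace and Poincar\'e inequalities, $\bar u(\xi,1/5)$ is within $C\sqrt E$ of the mean of $u$ over $\Delta^+$. Take $r=2\im\zeta$ and $\xi=\re\zeta$, and use \eqref{means}. This proves \eqref{diam}.

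Finally, let $\zeta,\zeta'\in\Delta^+_{1/2}$ be at a small distance $\delta$. Suppose first that $\im\zeta\le\sqrt\delta$, and put $\xi=\re\zeta$. Apply \eqref{decay}, rescaled, on $\Delta^+(\xi,1/2)$, and then \eqref{diam} on $\Delta^+(\xi,20\sqrt\delta)$. We get $|u(\zeta)-u(\zeta')|\le C|\log\delta|^{-\gamma}$. If $\im\zeta>\sqrt\delta$, then Proposition \ref{int}(i) on $\Delta(\zeta,\sqrt\delta)$ gives the bound $C\delta^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) The radial limits coincide almost everywhere with the trace. Every point of $\beta$ has a half-disc neighborhood on which the energy is at most $\eps_2$. So Proposition \ref{apriori} applies. The continuous extension agrees with the trace almost everywhere, and therefore maps $\beta$ to $W$.

(ii) The points of $\beta$ near which the area is infinite form a closed countable subset of $\beta$. If it is not empty, it has an isolated point. A small half-disc around this point is mapped into $U$. View it as a strip $(-\infty,s_0)\times(0,\pi)$, on which \eqref{ode} holds.

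Suppose that $\A(s_1)<0$ for some $s_1$. Then $(|\A|^{1-1/q})'\ge c$ on $(-\infty,s_1)$, which is impossible for a positive function. So $\A\ge0$, and $\int_{-\infty}^sw\le C\A(s)<\infty$. This contradiction shows that the area is finite near every point of $\beta$. The proof of (i), which is local, now applies.
\end{proof}

\section{Reflection Principle}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, $u$ is continuous up to $\beta$. Let $Z$ be the closed set of points of $\beta$ across which $u$ does not continue. Every submanifold contained in $W$ is isotropic for a taming form, and hence is totally real. So \cite[Theorem 1]{ISu} gives the following.

\smallskip
$(*)$ {\sl If $u$ maps a neighborhood of $\zeta$ in $\beta$ into a real analytic submanifold contained in $W$, then $\zeta\notin Z$.}
\smallskip

Stratify $W$. Given a subarc of $\beta$, choose a point $\zeta$ on it for which the stratum containing $u(\zeta)$ has the largest dimension. Near $u(\zeta)$, all other strata have larger dimension. So the nearby points of the subarc are mapped into the same stratum, and $\zeta\notin Z$. Thus $Z$ is nowhere dense.

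Now let $J$ be integrable, and suppose that $Z$ has positive measure. Then there are real analytic submanifolds $Y\subset W$ for which $Z\cap u^{-1}(Y)$ has positive measure; one of the strata will do. Choose such a $Y$ of the least dimension $d$, and a density point $\zeta_0$ of $Z\cap u^{-1}(Y)$ lying in this set.

Near $u(\zeta_0)$ the complexification $Y^c$ of $Y$ is a complex submanifold of dimension $d$. Apply the boundary uniqueness theorem of F.~and M.~Riesz to its defining functions. It shows that $u$ maps a neighborhood of $\zeta_0$ in $\Delta\cup\beta$ into $Y^c$.

Stratify $W\cap Y^c$ near $u(\zeta_0)$. The strata are totally real in $Y^c$, so their dimension is at most $d$. By the minimality of $d$, almost every point of $Z$ near $\zeta_0$ is mapped into a stratum of dimension $d$. These strata are open in $W\cap Y^c$, which contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
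The $L_k$ lie in a fixed ball, so their displacement energies are bounded. By Chekanov's theorem \cite{Ch}, they bound non-constant holomorphic discs $u_k$ of uniformly bounded area. These discs are uniformly bounded by the maximum principle.

We may take $V$ open. If $u_k(\overline\Delta)\subset V$, then the boundary of $u_k$ is trivial in $H_1(V,\rr)$, and hence in $H_1(L_k,\rr)$. The area of $u_k$ is the period of the Liouville form on this boundary, so it would be zero. Therefore, after a reparametrization, $u_k(0)\notin V$.

A subsequence converges to a holomorphic disc $u$, locally uniformly and weakly in $L^{1,2}(\Delta)$. The traces converge in $L^2(\partial\Delta)$. So $u$ is attached to $W$, while $u(0)\notin W$. In particular $u$ is not constant. It remains to apply Theorems \ref{T1} and \ref{T2}.
\end{proof}

\section{Compactness}

\subsection{Definitions}

A {\sl nodal curve with boundary} $\Sigma$ is obtained from a compact, possibly disconnected, Riemann surface with boundary. One identifies finitely many pairs of interior points and finitely many pairs of boundary points. One may also distinguish finitely many interior points as collapsed boundary circles. We call the points of all three kinds {\sl special}, and write $\Sigma^*$ for their complement. A {\sl nodal $J$-complex curve with boundary in $W$} is a continuous map $u:\Sigma\to X$ which is $J$-holomorphic on each component and sends the boundary and the collapsed circles to $W$.

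We say that $u_k$ {\sl converges} to $u$ if there are continuous surjections $\sigma_k:\Sigma_k\to\Sigma$ with the following properties.
\begin{itemize}
\item[(a)] The preimage of a special point is an interior circle, an arc joining two boundary points, or a boundary circle, according to its kind. Over $\Sigma^*$ the map $\sigma_k$ is a diffeomorphism. The complex structures converge smoothly on compact subsets of $\Sigma^*$.
\item[(b)] $\sup_{\Sigma_k}|u_k-u\circ\sigma_k|\to0$, and $u_k\circ\sigma_k^{-1}\to u$ in $L^{1,2}$ on compact subsets of $\Sigma^*$, boundary points included.
\item[(c)] The areas of the $u_k$ converge to the area of $u$.
\end{itemize}

We use the Deligne-Mumford theorem for bordered surfaces, see \cite{IS2,Liu}. Let the $\Sigma_k$ have a fixed topological type and carry a fixed number of interior marked points, enough to make their doubles stable. Then along a subsequence there are $\Sigma$ and $\sigma_k$ satisfying (a).

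The preimage of a neighborhood of a special point is a {\sl neck} $[0,L_k]\times Y$, with $L_k\to\infty$ and with the product complex structure. Here $Y=S^1$ for an interior node and $Y=[0,\pi]$ for a boundary node. For a collapsed circle, $Y=S^1$ and $\{L_k\}\times S^1$ is a boundary component. The {\sl $R$-middle} of the neck is $[R,L_k-R]\times Y$ in the first two cases and $[R,L_k]\times Y$ in the third. For large $R$, and then large $k$, its image under $\sigma_k$ is as close to the special point as we wish. A {\sl unit piece} is a set $[s,s+1]\times Y$.

Adding marked points and passing to a further subsequence preserves the components of $\Sigma$. It may add new spheres and discs.

\subsection{Small discs and necks}

\begin{lem}\label{strong}
Let $u_k:\Delta^+\to K$ be $J_k$-holomorphic and attached to $W$, with energy at most $\eps_2$. Then a subsequence converges uniformly and in $L^{1,2}$ on $\Delta^+_{1/4}$ to a $J$-holomorphic map attached to $W$.
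\end{lem}

\begin{proof}
By Propositions \ref{apriori} and \ref{int}(ii), a subsequence converges to such a map $u$. The convergence is uniform and weakly in $L^{1,2}$ on $\Delta^+_{1/2}$, and strong away from the boundary.

Let $\varphi\ge0$ be a cut-off function supported in $\Delta_{1/3}$ and equal to $1$ on $\Delta_{1/4}$. The right hand side of \eqref{st} passes to the limit. Hence $\int\varphi\,u_k^*\Omega\to\int\varphi\,u^*\Omega$. Subtracting the part on which the convergence is strong, we get for each $\eta>0$
\[
\int_{\{\im\zeta<\eta\}}\varphi\,u_k^*\Omega\longrightarrow\int_{\{\im\zeta<\eta\}}\varphi\,u^*\Omega .
\]
By Proposition \ref{prim}(i), the energy of $u_k$ near the boundary is therefore uniformly small. This gives strong convergence.
\end{proof}

\begin{lem}\label{neck}
Let $u:[0,L]\times Y\to K$ be holomorphic for an admissible structure. If $Y=[0,\pi]$, assume that it is attached to $W$ along both sides. Suppose that each unit piece has energy at most $\eta$, where $\eta$ is small. Then the energy and the diameter of the image of $[2,L-2]\times Y$ are at most $C\eta^{q\kappa}$, with $C$ independent of $L$.
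\end{lem}

\begin{proof}
By Proposition \ref{int}(i) and \eqref{diam}, the image of each unit piece of $[1,L-1]\times Y$ has diameter at most $C\eta^\kappa$.

Let $Y=[0,\pi]$. Then all these images meet $W$, so they lie in $U$. Choose $s_1\in[1,2]$ and $s_2\in[L-2,L-1]$ at which $w\le\eta$ and \eqref{ode} holds. By monotonicity, $|\A|\le C\eta^q$ on $[s_1,s_2]$. Now \eqref{ode} bounds the energy and \eqref{length} bounds the diameter.

Let $Y=S^1$. There is $\rho>0$ such that, on each ball of radius $2\rho$ centered in $K$, the admissible structures are uniformly tamed by a form with constant coefficients in a chart. Suppose that a sub-cylinder is mapped into such a ball, and define $\A$ by means of a primitive of this form. Then $|\A|\le Cw$, and $|\A|\le1$ at the points $s_1,s_2$ chosen as above. So \eqref{ode} holds between these points, and the previous argument applies.

Center the ball at a point of $u(\{2\}\times S^1)$. Suppose that the image of $[2,L-2]\times S^1$ first reaches distance $\rho$ from the center at $s=s_*$. Then $[1,s_*+1]\times S^1$ is mapped into the ball. The argument gives $\rho\le C\eta^{q\kappa}$, which is false for small $\eta$. So the whole cylinder $[1,L-1]\times S^1$ is mapped into the ball, and the lemma follows.
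\end{proof}

Next we note that there is an energy gap for discs. By \eqref{means}, in a suitable conformal coordinate, every point of a disc of small energy attached to $W$ is mapped into $U$. Formula \eqref{st} with $\varphi=1$ then shows that the disc is constant. So we can fix $0<\eps_*\le\eps_2$ such that every non-constant sphere, and every non-constant disc attached to $W$, has energy at least $\eps_*$.

\subsection{Proof of Theorem \ref{T3}(i)}

With these estimates in hand we can follow the usual scheme, cf.~\cite{IS1,IS2}. Choose marked points and a subsequence for which the surfaces converge to some $\Sigma$ and the energy measures converge to a measure $\mu$ on $\Sigma$. Call a point $p\in\Sigma^*$ a {\sl concentration point} if $\mu(\{p\})\ge\eps_*$. There are finitely many such points.

By Proposition \ref{int}(ii) and Lemma \ref{strong}, a further subsequence converges on the rest of $\Sigma^*$, locally uniformly and in $L^{1,2}$, to a map $u$. This map has finite energy. By Proposition \ref{int}(iii) and Theorem \ref{T1}, it extends continuously to the normalization of each component.

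Let $\nu$ be the number of components on which $u$ is not constant. The number of components other than spheres and discs is bounded by the topology of $\Sigma_k$. So the energy gap bounds $\nu$, independently of all choices. We choose the marked points and the subsequence so that $\nu$ is maximal. Adding marked points cannot decrease $\nu$, so any enlarged choice is maximal too.

\smallskip\noindent{\sl Step 1. For a maximal choice there are no concentration points.} Suppose that $p$ is one. Take converging holomorphic coordinates on the $\Sigma_k$ near $p$, in a disc or half-disc containing no other concentration point. Let $r_k$ be the least radius of a disc, centered in a fixed smaller closed neighborhood of $p$, whose intersection with the surface carries energy $\eps_*/2$. Let $\zeta_k$ be its center. Then $r_k\to0$ and $\zeta_k\to p$.

On any fixed bounded set, and for large $k$, the maps $u_k(\zeta_k+r_k\zeta)$ have energy at most $\eps_*/2$ on each unit disc. So a subsequence converges in $L^{1,2}_{loc}$, on the plane or on a closed half-plane. The limit has energy $\eps_*/2$ on the unit disc and is not constant. Add two marked points whose rescaled coordinates converge to two distinct interior points. This creates a new component on which the limit map is not constant, contrary to the maximality of $\nu$.

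\smallskip\noindent{\sl Step 2. Necks disappear.} Fix a neck, and let $\eta(R,k)$ be the largest energy of a unit piece in its $R$-middle. We claim that
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\eta(R,k)=0 .
\]
Otherwise, along a subsequence, there are unit pieces of energy at least some $\eta>0$ which lie in the $R_k$-middles, with $R_k\to\infty$. Add a marked point in each of these pieces. This creates a new component, on which the limit measure has mass at least $\eta$ outside the special points. By Step 1 there are no concentration points on it. So the limit map is not constant there, again contrary to maximality.

By Lemma \ref{neck}, the energy and the diameter of the image of the $R$-middle tend to zero as $k\to\infty$ and then $R\to\infty$. For a collapsed circle we use in addition \eqref{diam} near the boundary component. Hence $u$ is continuous at the nodes and sends the collapsed circles to $W$. Properties (b) and (c) follow. \qed

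\subsection{Proof of Theorem \ref{T3}(ii)}

Let $T_k=(u_k)_*[\Sigma_k]$, and let $\mu_k$ be the push-forward of the area measure. Pass to a subsequence with $T_k\to T$ and $\mu_k\to\mu$.

By Proposition \ref{int}(i), the $T_k$ are integer rectifiable. They are closed in $X\setminus W$. By the Federer-Fleming theorem \cite{Fe}, $T$ is an integral cycle there. Since $J_k\to J$ uniformly, $T$ is positive and of type $(1,1)$ for $J$. The measure $\mu_k$ is the pairing of $T_k$ with the Hermitian form of $J_k$. Hence $\mu$ is the area measure of $T$, and it remains to prove that $\mu(W)=0$.

Let $\varphi\ge0$ be a smooth function with compact support in $U$. Apply \eqref{st} to $\varphi\circ u_k$ and let $k\to\infty$. We obtain
\[
\int\varphi\,d\mu\le C\int|d\varphi|\,|\lambda|\,d\mu .
\]
Write $B_r$ for the ball of radius $r$ about a point $x\in W$. Take $\varphi$ equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|d\varphi|\le C/r$. The form $\lambda$ vanishes on $W$. So for small $r$, Proposition \ref{prim}(iv) gives
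\[
\mu(B_r)\le C\mu(B_{2r}\setminus W).
\]
By the Besicovitch density theorem, the right hand side is $o(\mu(B_{2r}))$ for $\mu$-almost every $x\in W$. At such points $\mu(B_r)=o(r^N)$. For a finite measure on $\rr^N$, the points with this property form a $\mu$-null set. Thus $\mu(W)=0$. \qed

\section{Everywhere Differentiable Maps}

We prove Theorem \ref{T4}. The category argument is borrowed from the classical proof of the Looman-Menchoff theorem, see \cite{GM}.

The map $u$ is continuous. Let $F\subset\Delta$ be the closed set of points which have no neighborhood on which $u\in L^{1,2}$. Suppose that $F\neq\varnothing$. The sets
\[
F_m=\big\{\zeta\in F:\ |u(\zeta')-u(\zeta)|\le m|\zeta'-\zeta|\ \text{ for all }\zeta'\in\Delta\text{ with }|\zeta'-\zeta|<1/m\big\}
\]
are closed in $F$, and they cover $F$. By Baire's theorem there are $m$, $\zeta_0\in F$ and $0<\rho<1/(2m)$ such that $\Delta(\zeta_0,2\rho)\Subset\Delta$ and $F\cap\Delta(\zeta_0,2\rho)\subset F_m$. After decreasing $\rho$, we may assume that $u(\Delta(\zeta_0,2\rho))$ lies in a chart in which the standard form $\omega_{st}$ tames $J$ uniformly.

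Let $z\in\Delta(\zeta_0,\rho)\setminus F$, and let $\delta=\dist(z,F)$ be attained at $\zeta$. Then $\zeta\in F_m$. On $\Delta(z,\delta)$ the map $u$ is $J$-holomorphic in the usual sense, and $|u-u(\zeta)|\le2m\delta$.

Let $\alpha$ be the linear primitive of $\omega_{st}$ vanishing at $u(\zeta)$. Let $\varphi$ be a non-negative cut-off function in $\Delta(z,\delta)$, equal to $1$ on $\Delta(z,\delta/2)$, with $|d\varphi|\le C/\delta$. Then
\[
c\int\varphi^2|du|^2\le\int\varphi^2u^*\omega_{st}=-\int d(\varphi^2)\wedge u^*\alpha\le Cm\int\varphi\,|du| .
\]
By the Cauchy-Schwarz inequality, $E(u,\Delta(z,\delta/2))\le Cm^2\delta^2$.

By Vitali's lemma, $\Delta(\zeta_0,\rho)\setminus F$ is covered by countably many of the discs $\Delta(z,\delta/2)$ for which the discs $\Delta(z,\delta/10)$ are disjoint. So the integral of $|du|^2$ over this set is at most $Cm^2\rho^2$. On $F\cap\Delta(\zeta_0,\rho)$ we have $|du|\le m$. Hence the pointwise derivative of $u$ belongs to $L^2(\Delta(\zeta_0,\rho))$.

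An everywhere differentiable function of one variable with integrable derivative is absolutely continuous \cite[Theorem 7.21]{R}. So $u$ is absolutely continuous on almost every horizontal and vertical segment, and $u\in L^{1,2}(\Delta(\zeta_0,\rho))$. This contradicts $\zeta_0\in F$. \qed

\section{Open Questions}

\noindent{\bf 1.} Let $J$ be smooth and let $W$ be $J$-isotropic. Must a bounded $J$-holomorphic disc with cluster set in $W$ have finite area? For smooth $W$ this is part of \cite[Theorem 2]{ISu}. For singular $W$, Theorem \ref{T1}(ii) only excludes countable sets of concentration.

\medskip\noindent{\bf 2.} Is the set $Z$ in Theorem \ref{T2} always countable? Does it have measure zero when $J$ is not integrable? Does the boundary of the disc have locally finite length?

\medskip\noindent{\bf 3.} For closed simple curves the area bounds the genus \cite{Z}. Does the area bound the topology and the number of corners of a simple curve attached to a real analytic singular Lagrangian, when $J$ is real analytic?

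\end{document}
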